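\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bP}{{\mathbf{P}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bU}{{\mathbf{U}}}
\newcommand{\bY}{{\mathbf{Y}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Lie}{{\operatorname{Lie}}}
\newcommand{\ord}{{\operatorname{ord}}}
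\newcommand{\Syl}{{\operatorname{Syl}}}
\newcommand{\Sym}{{\operatorname{Sym}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\let\al=\alpha
\let\eps=\epsilon
\let\ze=\zeta
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\lev}{\mathbf{lev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{corollarya}[theorema]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The $p$-rationality of characters of arbitrary degree]
{On the $p$-rationality of characters of arbitrary degree}
\author{Claude}
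\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime, $\chi$ an irreducible character of a finite group,
$P$ a Sylow $p$-subgroup, and $p^a>1$ the $p$-part of the conductor of $\chi$.
We prove that $[\QQ(\ze_{p^a}):\QQ(\ze_p)(\chi_P)]$ divides $\chi(1)$. For odd
primes, this answers a question of Isaacs and Navarro, proves a conjecture of
Hung, Navarro and Tiep, and completes the classification of the fields of
values of irreducible characters whose degree has a given $p$-part. We obtain
the same bound for the loss of $p$-irrationality under ordinary and Lusztig
induction. These results come from a structure theorem: on $p$-elements, and
after inflation, every irreducible character is induced from a linear character
of large order times an almost $p$-rational factor.
\end{abstract}

\maketitle

\section{Introduction}

The irrationalities that an irreducible character of a finite group can have
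are constrained by the primes dividing its degree. This paper is about one such
constraint. For an odd prime $p$, we show that the $p$-part of the degree
bounds how much of the irrationality at $p$ can be invisible on $p$-elements.

Let $\ze_n$ be a primitive $n$-th root of unity. The \emph{conductor} $c(\KK)$
of an abelian number field $\KK$ is the least $n$ with
$\KK\subseteq\QQ(\ze_n)$. For a virtual character $\chi$ with field of values
$\QQ(\chi)$, the \emph{$p$-rationality level} is
$\lev(\chi):=\nu_p(c(\QQ(\chi)))$, where $\nu_p$ is the $p$-adic valuation. One
calls $\chi$ \emph{almost $p$-rational} when $\lev(\chi)\le1$. We write $\chi_H$
for the restriction of $\chi$ to a subgroup $H$.

\subsection{Motivation}
Let $\chi\in\Irr(G)$ have level $a\ge1$ and let $P\in\Syl_p(G)$. Navarro and
Tiep \cite[Conjecture~C]{NT21} conjectured that
$\QQ(\ze_p)(\chi_P)=\QQ(\ze_{p^a})$ when $p\nmid\chi(1)$. Isaacs and Navarro
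proved this for $p$-solvable groups in 2024, and asked whether
\begin{equation}\label{eq:question}
 [\QQ(\ze_{p^a}):\QQ(\ze_p)(\chi_P)]\le\chi(1)_p
\end{equation}
holds with no assumption on the degree; see \cite[Question~5.8]{Survey}. Zhou
and Liu \cite{ZL} have recently proved \eqref{eq:question} for $p$-solvable
groups.

The question led Hung, Navarro and Tiep \cite[Conjecture~B]{HNT} to conjecture
the weaker statement that $[\QQ(\ze_{p^a})(\chi):\QQ(\ze_p)(\chi)]$ divides
$\chi(1)$. They showed that this would determine which fields occur for
characters with a prescribed $\chi(1)_p$. They verified it for $p$-solvable,
alternating, general linear and general unitary groups, and for special linear
and unitary groups whose center has order prime to $p$.

A parallel problem concerns induction. Hung \cite{Hung} proved that a
Deligne--Lusztig character $R_\bT^\bG(\theta)$ of $p'$-degree has the same level
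as $\theta$, unless both are almost $p$-rational. He conjectured the same for
Lusztig induction from any Levi subgroup and asked about ordinary induction.
When $p$ divides the degree the level can drop, and one would like to know by
how much.

\subsection{Results}
We settle these problems for odd primes, for all finite groups and all degrees.

\begin{theorema}\label{thm:A}
Let $p$ be an odd prime, $G$ a finite group, $P\in\Syl_p(G)$, and
$\chi\in\Irr(G)$ with $a:=\lev(\chi)\ge1$. Then
\[ [\QQ(\ze_{p^a}):\QQ(\ze_p)(\chi_P)]\quad\text{divides}\quad\chi(1). \]
Equivalently, $\lev(\chi)\le\max\{1,\lev(\chi_P)\}+\nu_p(\chi(1))$.
\end{theorema}

\begin{example*}
The bound is sharp. Take $0\le b<a$ and a prime $l\ne p$ with
$l\equiv1\pmod{p^b}$. Let $G=(C_{p^a}\times C_l)\rtimes C_{p^b}$, where
$C_{p^b}$ acts faithfully on both factors. A faithful linear character of
$C_{p^a}\times C_l$ induces to some $\chi\in\Irr(G)$ of degree $p^b$ and
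level~$a$, and $\QQ(\chi_P)=\QQ(\ze_{p^{a-b}})$.
\end{example*}

\begin{corollarya}\label{cor:B}
The Hung--Navarro--Tiep conjecture holds for every odd prime~$p$. Consequently,
let $\KK$ be an abelian number field, $a=\nu_p(c(\KK))$, and $b\ge0$. Then $\KK$
is the field of values of an irreducible character $\chi$ of some finite group
with $\nu_p(\chi(1))=b$ if and only if $\nu_p([\KK(\ze_{p^a}):\KK])\le b$.
\end{corollarya}

Theorem~\ref{thm:A} is the case $M=G$ of the next result, in which $\chi$ need
not be irreducible.

\begin{theorema}\label{thm:C}
Let $p$ be an odd prime. Suppose that either
\begin{enumerate}[\rm(1)]
\item $M\le G$ are finite groups, $\psi\in\Irr(M)$, and $\chi=\Ind_M^G(\psi)$; or
\item $G=\bG^F$ is a finite reductive group in characteristic different from
$p$, $\bL$ is an $F$-stable Levi subgroup of a parabolic subgroup $\bP$,
$\psi\in\Irr(\bL^F)$, and $\chi=R_{\bL\le\bP}^\bG(\psi)$.
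\end{enumerate}
Let $P\in\Syl_p(G)$. Then
\[ \lev(\chi_P)\le\lev(\chi)\le\lev(\psi)
   \le\max\{1,\lev(\chi_P)\}+\nu_p(\chi(1)). \]
\end{theorema}

For odd $p$, the case $p\nmid\chi(1)$ contains \cite[Conjecture~C]{Hung}, whose
defining characteristic case is \cite[Theorem~4.1]{Hung}.

All of this rests on the following description of an arbitrary irreducible
character. Here $\ZZ_p$ is the ring of $p$-adic integers.

\begin{theorema}\label{thm:D}
Let $p$ be an odd prime, $G$ a finite group, and $\chi\in\Irr(G)$. There exist a
finite group $\wh G$ mapping onto $G$, a $p$-subgroup $Q\le\wh G$, a linear
character $\lambda$ of $Q$ of order at least $p^{\lev(\chi)}$, and a
$\ZZ_p$-linear combination $\beta$ of almost $p$-rational characters of $Q$, such
that the inflation of $\chi$ agrees with
\[ \Ind_Q^{\wh G}(\lambda\beta) \]
on all $p$-elements of $\wh G$.
\end{theorema}

For $p$-solvable groups such a formula comes from the factorization of primitive
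characters into $p$-special and $p'$-special parts, and $\beta$ then has
$p'$-degree; see the proof of \cite[Lemma~3.2]{ZL}. Our proof of
Theorem~\ref{thm:D} uses the classification of finite simple groups and, for
finitely many quasisimple groups, their published character tables. We do not
treat the prime~$2$.

Section~\ref{sec:induced} bounds the level of a character of the shape in
Theorem~\ref{thm:D}. It extends the counting method of Zhou and Liu to factors
$\beta$ of arbitrary degree. Section~\ref{sec:lusztig} compares Lusztig induction
with ordinary induction in the presence of automorphisms. Quasisimple groups are
handled in Section~\ref{sec:quasisimple}, and the main results are deduced in
Section~\ref{sec:proofs}.

\section{The $a$-induced characters}\label{sec:induced}

From now on $p$ is an odd prime. Our notation for characters follows
\cite{Isaacs}.

\begin{notation}
\begin{enumerate}[\rm(i)]
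\item For $e\ge1$, the Galois automorphism $\sigma_e$ fixes the roots of unity of
$p'$-order and raises those of $p$-power order to the power $1+p^e$. It has
$p$-power order on each cyclotomic field. A virtual character is
$\sigma_e$-fixed if and only if its level is at most $e$.
\item We embed the cyclotomic numbers in an algebraic closure of the field of
$p$-adic numbers, and view the elements of $\ZZ_p\Irr(G)$ as class functions.
We let $\sigma_e$ act on $\ZZ_p\Irr(G)$ by permuting $\Irr(G)$.
\item $\cR(G)\subseteq\ZZ_p\Irr(G)$ is the $\ZZ_p$-span of the almost $p$-rational
characters of $G$. It is a ring.
\item We write $\Xi\doteq\Xi'$ if $\Xi$ and $\Xi'$ agree on all $p$-elements.
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem:units}
Let $\beta\in\cR(G)$ with $\beta(1)=1$. There are $\beta_1,\beta_2\in\cR(G)$ of
degree $1$ with $\beta\beta_1\doteq1$ and $\beta_2^2\doteq\beta$. Both are unique
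up to $\doteq$.
\end{lemma}

\begin{proof}
On $p$-elements, the values of a member of $\cR(G)$ are congruent to its degree
modulo the maximal ideal. This gives uniqueness. It also shows that the binomial
series for $(1+(\beta-1))^{-1}$ and $(1+(\beta-1))^{1/2}$ converge on
$p$-elements. The restrictions of members of $\cR(G)$ to the $p$-elements form a
finitely generated $\ZZ_p$-module, which is closed and so contains the limits.
\end{proof}

In particular, on $p$-elements we may divide by any permutation character of
$p'$-degree.

\begin{definition}
Let $a\ge0$. We call $\Psi\in\ZZ_p\Irr(G)$ \emph{$a$-induced} if its inflation to
some finite group $\wh G$ mapping onto $G$ satisfies
\[ \Psi\doteq\Ind_H^{\wh G}(\lambda\beta), \]
where $H\le\wh G$, $\beta\in\cR(H)$, and $\lambda$ is a linear character of $H$ of
order divisible by~$p^a$.
\end{definition}

\begin{lemma}\label{lem:closure}
\begin{enumerate}[\rm(i)]
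\item In the definition, $H$ may be taken to be a $p$-group.
\item $\Psi$ is $a$-induced if and only if a given inflation of $\Psi$ is.
\item If $\Psi$ is $a$-induced and $\Psi'\doteq\beta'\Psi$ with
$\beta'\in\cR(G)$, then $\Psi'$ is $a$-induced.
\item If $M\le G$ and $\Xi\in\ZZ_p\Irr(M)$ is $a$-induced, then so is
$\Ind_M^G(\Xi)$.
\item If $p\nmid|G:M|$ and $\Psi_M$ is $a$-induced, then so is $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $Q\in\Syl_p(H)$ and write $\beta\doteq\beta_1\Ind_Q^H(1)$ with
$\beta_1\in\cR(H)$. Then $\lambda\beta\doteq\Ind_Q^H((\lambda\beta_1)_Q)$.
Part (ii) follows by forming a fiber product over $G$, and (iii) is clear.

For (iv), let $\wh M\to M$ be the epimorphism provided for $\Xi$. A transversal
containing $1$ embeds $G$ in $M\wr\Sym(G/M)$. Let $\wh G$ be the preimage of $G$
in $\wh M\wr\Sym(G/M)$. Projection to the coordinate of the trivial coset maps
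the preimage of $M$ in $\wh G$ onto $\wh M$, compatibly with the maps to $M$. We
inflate the formula for $\Xi$ to this preimage and induce to $\wh G$.

Part (v) follows from (iii) and (iv), as $\Ind_M^G(\Psi_M)=\Psi\,\Ind_M^G(1)$.
\end{proof}

For a $p$-group $P$ and a power $n$ of $p$, put $P^n:=\langle x^n:x\in P\rangle$.
The idea of counting fixed points of $P^n$ is due to Zhou and Liu. The next
lemma is essentially \cite[Lemma~2.2]{ZL}. The one after it extends
\cite[Lemma~3.1]{ZL} to linear characters of any order.

\begin{lemma}\label{lem:orbit}
Let $U$ be a $p$-group and let $\tau\in\ZZ_p\Irr(U)$ be $\sigma_e$-fixed. Suppose
that $U/\ker\xi$ has exponent at least $p^{e+j}$ for every irreducible
constituent $\xi$ of $\tau$. Then $p^j$ divides $\tau(1)$.
\end{lemma}

\begin{proof}
The sum of the $\langle\sigma_e\rangle$-orbit of $\xi$ has $p$-power degree. Its
restriction to a suitable cyclic subgroup contains a linear character of order
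at least $p^{e+j}$, together with its $\sigma_e$-conjugates, of which there are
at least $p^j$. So the degree of the orbit sum is divisible by $p^j$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $U\le P$ be $p$-groups, $n$ a power of $p$, and $W:=P^n$. Let
$\Xi=\Ind_U^P(\lambda\beta)$ with $\lambda$ linear and $\beta\in\cR(U)$. Then,
modulo $n$,
\[ [\Xi_W,1_W]\equiv
\begin{cases}\Xi(1)&\text{if }W\le\ker\lambda,\\ 0&\text{otherwise.}\end{cases} \]
\end{lemma}

\begin{proof}
Put $h:=|P:U|$. By Mackey's formula,
$[\Xi_W,1_W]=|P:UW|\,[(\lambda\beta)_{U\cap W},1]$. A subgroup of index $k$ in
$P$ contains every $k$-th power. If $h\ge n$, then $U$ lies in a subgroup of
index $n$, and that subgroup contains $W$. Hence $n$ divides both $[\Xi_W,1_W]$
and $\Xi(1)$.

Let $h<n$. Then $W\le U$ and $[\Xi_W,1_W]=h[\beta_W,\lambda_W^{-1}]$. Suppose
first that $\lambda_W$ has order $p^e>1$. Choose $x\in P$ such that
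$\lambda(x^n)$ has order $p^e$. The part $\tau$ of $\beta$ lying over the
$U$-invariant character $\lambda_W^{-1}$ is $\sigma_e$-fixed. Modulo the kernel
of any of its constituents, $x^h\in U$ has order $p^en/h$. By
Lemma~\ref{lem:orbit}, $n/h$ divides $\tau(1)=[\beta_W,\lambda_W^{-1}]$.

Now suppose that $\lambda_W=1$. Let $\tau$ be the part of $\beta$ formed by the
constituents $\xi$ with $W\not\le\ker\xi$. It is $\sigma_1$-fixed. For each such
$\xi$ some $x^n$ lies outside $\ker\xi$, so $x^h$ has order at least $pn/h$
modulo $\ker\xi$. Thus $n/h$ divides $\tau(1)=\beta(1)-[\beta_W,1_W]$.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $\Psi$ be an $a$-induced virtual character of $G$ with $\Psi(1)\ne0$, and let
$P\in\Syl_p(G)$. Then $a\le\max\{1,\lev(\Psi_P)\}+\nu_p(\Psi(1))$.
\end{theorem}

\begin{proof}
Put $b:=\nu_p(\Psi(1))$. We may assume that $a\ge b+2$ and, after inflating, that
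$\Psi\doteq\Ind_Q^G(\lambda\beta)$ with $Q$ a $p$-group and
$\ord(\lambda)\ge p^a$. Let $n:=p^{a-1}$, a multiple of $p^{b+1}$, and
$W:=P^n$. By Mackey's formula, $\Psi_P$ is a sum of terms
\[ \Xi=\Ind_U^P\bigl((\lambda^g\beta^g)_U\bigr),\qquad U=Q^g\cap P. \]
If $U=Q^g$, then $W\not\le\ker\lambda^g$ because $\ord(\lambda)>n$. If $U<Q^g$,
then $p^{b+1}$ divides $\Xi(1)=|P:U|\beta(1)$, because
$\Psi(1)=|G:Q|\beta(1)$. In both cases $p^{b+1}$ divides $[\Xi_W,1_W]$, by
Lemma~\ref{lem:count}.

Let $\tau$ be the part of $\Psi_P$ formed by the constituents $\xi$ with
$W\not\le\ker\xi$. We have shown that $\tau(1)=\Psi(1)-[\Psi_W,1_W]$ is not
divisible by $p^{b+1}$. Each $P/\ker\xi$ has exponent at least $p^a$. By
Lemma~\ref{lem:orbit}, $\tau$ is not fixed by $\sigma_{a-b-1}$. Hence neither is
$\Psi_P$, and $\lev(\Psi_P)\ge a-b$.
\end{proof}

\section{Lusztig induction and automorphisms}\label{sec:lusztig}

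We use \cite{DM91,GM20} as general references for finite reductive groups.

\begin{notation}\label{not:lusztig}
\begin{enumerate}[\rm(i)]
\item $\bG$ is a connected reductive group over $\overline\FF_r$, where
$r\ne p$, and $F$ is a Steinberg endomorphism.
\item $D$ is a finite $p$-group acting on $\bG$ by algebraic automorphisms that
commute with $F$. We let $F$ act trivially on $D$.
\item $y$ is a $D$-fixed cocharacter of $\bG$ whose centralizer $\bL$ is
$F$-stable, and $\bP=\bU\rtimes\bL$ is the parabolic subgroup defined by $y$.
\item $H:=\bG^F\rtimes D$ and $M:=\bL^F\rtimes D$.
\end{enumerate}
\end{notation}

Let $\bY:=\{g\in\bG\rtimes D: g^{-1}F(g)\in\bU\}$ and $\bY_0:=\bY\cap\bG$. For
$(x,m)\in H\times M$, let $\cL(x,m)\in\ZZ$ be the Lefschetz number of
$g\mapsto xgm^{-1}$ on the $l$-adic cohomology $H_c^*(\bY)$. For a character
$\psi$ of $M$, the virtual module $H^*_c(\bY)\otimes_M\psi$ has character
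\[ R(\psi)(x):=\frac1{|M|}\sum_{m\in M}\cL(x,m)\psi(m). \]
This is the Lusztig induction of Digne and Michel \cite{DM94} for the
disconnected group $\bG\rtimes D$. For $D=1$ it is $R_{\bL\le\bP}^\bG$. The
formula shows that $R$ commutes with Galois automorphisms. It also commutes with
multiplication by linear characters of $D$, since $\cL(x,m)=0$ unless $x$ and $m$
have conjugate images in $D$.

Write $x_s$ and $x_u$ for the $r'$-part and the $r$-part of $x$. By
\cite[Theorem~3.2]{DL76}, $\cL(x,m)$ is the Lefschetz number of $(x_u,m_u)$ on
the fixed points of $(x_s,m_s)$. In particular,
\begin{equation}\label{eq:support}
\cL(x,m)\ne0\ \Longrightarrow\ x_s\text{ and }m_s\text{ are conjugate in }
\bG\rtimes D.
\end{equation}

For $D=1$ the next result amounts to the classical formula for the product of a
Lusztig induced character with the Steinberg character, which is used for tori
in \cite{Hung}. The last part of its proof is a character version of an argument
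on vertices from \cite{BDR17}.

\begin{proposition}\label{prop:R}
Assume Notation~\ref{not:lusztig}. There is $\delta\in\cR(M)$ such that
$R(\psi)\doteq\Ind_M^H(\delta\psi)$ for every character $\psi$ of $M$, and
\[ \delta(m)=\pm|\bC^\circ_\bL(m)^F|_r\big/|\bC^\circ_\bG(m)^F|_r \]
for every $p$-element $m\in M$.
\end{proposition}

\begin{proof}
Let $x\in H$ be a $p$-element, $m\in M$, and $\bC:=\bC_\bG^\circ(m_s)$. The group
$\bC$ is reductive and contains $m_u$; see \cite[Th\'eor\`eme~1.8]{DM94}. Since
$y$ is a cocharacter of $\bC$, the group $\bC\cap\bP$ is parabolic in $\bC$, with
Levi subgroup $\bC_1:=\bC\cap\bL$ and unipotent radical $\bC\cap\bU$.

If $g\in\bY$ is fixed by $(x,m_s)$, then $x^g=m_s$, so $g^{-1}F(g)$ lies in
$\bC_\bU(m_s)$. This group is connected, as $y$ contracts it to $1$. By Lang's
theorem, $g\in h\bC$ for some $h\in H$ with $x^h=m_s$. Thus the fixed points form
$|\{h\in H:x^h=m_s\}|/|\bC^F|$ copies of the variety
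$\{c\in\bC:c^{-1}F(c)\in\bC\cap\bU\}$, and $m_u$ acts on each by right
translation. The degree formula
$R_{\bC_1}^{\bC}(\varphi)(1)=\pm|\bC^F:\bC_1^F|_{r'}\varphi(1)$ says that
$\bC_1^F$ acts on the cohomology of this variety with $\pm|\bC^F:\bC_1^F|_{r'}$
times the regular character. Therefore $\cL(x,m)=0$ unless $m$ is a $p$-element,
and in that case
\begin{equation}\label{eq:lef}
\cL(x,m)=\delta(m)\,|\{h\in H:x^h=m\}|
\end{equation}
with $\delta(m)$ as in the statement. This gives the formula for $R(\psi)$.

It remains to see that these values come from an element of $\cR(M)$. Let
$S\in\Syl_p(H\times M)$, and partition $\bY$ according to the stabilizers in $S$.
A $p$-group acting freely on a variety in characteristic $r$ has a multiple of
the regular character as its Lefschetz character. So $\cL_S$ is an integral
combination of characters $\Ind_Q^S(1)$, where $Q$ fixes some $g\in\bY$.

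Such a $Q$ equals $\{(gmg^{-1},m):m\in Q_1\}$ for some $Q_1\le M$. As before,
$g^{-1}F(g)$ lies in the connected group $\bC_\bU(Q_1)$, so
$g\in H\,\bC_\bG^\circ(Q_1)$. Hence $Q$ is conjugate in $H\times M$ to a subgroup
of the diagonal $\Delta M$. Dividing
$\Ind_S^{H\times M}(\cL_S)=\cL\cdot\Ind_S^{H\times M}(1)$ by the permutation
character, we obtain $\cL\doteq\Ind_{\Delta M}^{H\times M}(\delta')$ with
$\delta'\in\cR(M)$. Evaluating at $(m,m)$ and comparing with \eqref{eq:lef} gives
$\delta'(m)=\delta(m)$.
\end{proof}

A pair $(\bT,\vartheta)$, with $\bT$ an $F$-stable maximal torus and
$\vartheta\in\Irr(\bT^F)$, corresponds to an $F$-fixed element
$s\in X(\bT)\otimes\QQ/\ZZ$ of the same order as $\vartheta$. Two pairs are
geometrically conjugate when the associated pairs $(\bT,s)$ are
$\bG$-conjugate. The constituents of the $R_\bT^\bG(\vartheta)$ in one geometric
class form a \emph{geometric series}, and these series partition $\Irr(\bG^F)$
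\cite[\S\S5--7]{DL76}. We need the following theorem of Lusztig; see
\cite[Theorem~13.25]{DM91} and \cite[Th\'eor\`eme~11.8]{BR03}.

\begin{theorem}[Lusztig]\label{thm:lusztig}
Suppose that $\bT\le\bL$ and that the stabilizer of $s$ in $\bN_\bG(\bT)$ lies in
$\bL$. For $\psi_0$ in the geometric series of $(\bT,\vartheta)$ in $\bL^F$, the
module $H_c^i(\bY_0)\otimes_{\bL^F}\psi_0$ is nonzero for exactly one $i$, and
then affords some $\theta\in\Irr(\bG^F)$. The map $\psi_0\mapsto\theta$ is a
bijection onto the geometric series of $(\bT,\vartheta)$ in $\bG^F$.
\end{theorem}

\begin{lemma}\label{lem:extensions}
In this situation, suppose that $\psi_0$ is $M$-invariant. Then $(-1)^iR$ maps
the set of extensions of $\psi_0$ to $M$ onto the set of extensions of $\theta$
to $H$.
\end{lemma}

\begin{proof}
The variety $\bY$ is the disjoint union of the $\bY_0d=d\bY_0$ for $d\in D$. So
if $\psi$ extends $\psi_0$, then $H^j_c(\bY)\otimes_M\psi$ restricts to
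$H_c^j(\bY_0)\otimes_{\bL^F}\psi_0$ for every $j$, and $(-1)^iR(\psi)$ is an
extension of $\theta$.

Conversely, let $V$ afford an extension of $\theta$. The $M$-module
$\operatorname{Hom}_H(H_c^i(\bY),V)$ restricts to the $\bL^F$-module
$\operatorname{Hom}_{\bG^F}(H_c^i(\bY_0),V)$, which contains $\psi_0$ exactly
once. Its $\psi_0$-isotypic part therefore affords an extension $\psi$ of
$\psi_0$. By adjunction, the irreducible module $H_c^i(\bY)\otimes_M\psi$ maps
onto $V$.
\end{proof}

\subsection*{Restriction of scalars}
Field automorphisms become algebraic after the following standard construction;
see \cite{Digne}. Let $F_1=\gamma F_0^f$, where $F_0$ is a Steinberg endomorphism
of a connected reductive group $\bH$ and $\gamma$ is an algebraic automorphism of
finite order commuting with $F_0$. Put
\begin{equation}\label{eq:scalars}
\bG:=\bH^f,\qquad
F(x_1,\dots,x_f):=(\gamma F_0(x_f),F_0(x_1),\dots,F_0(x_{f-1})).
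\end{equation}
The first projection identifies $\bG^F$ with $\bH^{F_1}$. An $F_1$-stable Levi
subgroup $\bL_1$ corresponds to the $F$-stable Levi subgroup
$\bL_1\times F_0(\bL_1)\times\dots\times F_0^{f-1}(\bL_1)$, and the
Deligne--Lusztig characters of the two groups agree. The automorphism $F_0$ of
$\bH^{F_1}$ is induced by
$(x_1,\dots,x_f)\mapsto(x_2,\dots,x_f,\gamma^{-1}(x_1))$, which is algebraic and
commutes with $F$.

\section{Quasisimple groups}\label{sec:quasisimple}

This section proves the statement on simple groups that drives the induction.

\begin{theorem}\label{thm:quasisimple}
Let $K$ be the universal covering group of a finite nonabelian simple group, and
let $\theta\in\Irr(K)$ with $\lev(\theta)\ge2$. There exist a finite group $H$
with $K\trianglelefteq H$, an extension $\wh\theta\in\Irr(H)$ of $\theta$, a
subgroup $M\le H$, and $\psi\in\Irr(M)$ with the following properties.
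\begin{enumerate}[\rm(a)]
\item $H/K$ is a $p$-group, and $H$ induces a subgroup of $p'$-index in
$\Aut(K)_\theta$.
\item $H=KM$, $K\not\le M$, and $\psi_{M\cap K}$ is irreducible.
\item $\wh\theta\doteq\Ind_M^H(\beta\psi)$ for some $\beta\in\cR(M)$.
\item If $\sigma=\sigma_e$ fixes $\psi_{M\cap K}$, then $\psi^\sigma=\psi\mu_M$
and $\wh\theta^\sigma=\wh\theta\mu$ for some linear character $\mu$ of $H/K$.
\end{enumerate}
\end{theorem}

\subsection{Reduction to non-defining characteristic}
All irreducible characters of $K$ are almost $p$-rational if $K$ is the double
cover of an alternating group of degree at least $8$, or a simply connected group
of Lie type in characteristic $p$; see \cite[Theorem~6.1]{NT21}. For the smaller
alternating groups, the sporadic groups, the Tits group, and the groups of Lie
type with exceptional multiplier, we rely on the character tables in
\cite{Atlas,GAP}. The only characters of their covering groups with conductor
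divisible by the square of an odd prime are the three characters of degree
$1920$ of $J_3$. These have level $2$ for $p=3$.

Let $\theta$ be one of them, viewed as a character of $J:=J_3$. We use the
following facts; see \cite{Atlas} and \cite[\S5.3]{GLS98}. A Sylow $3$-subgroup
$P$ has order $243$, and $Z:=\bZ(P)$ has order $9$. The group $\bN_J(P)/P$ acts
regularly on $Z\setminus\{1\}=P\cap3B$, and each of these elements has
centralizer $P$. We have $P\cap3A=Z_1\setminus Z$ for a normal subgroup $Z_1$ of
order $27$, and a $3A$-element has centralizer of order $1080$. The other $216$
elements of $P$ lie in the Galois conjugate classes $9A$, $9B$, $9C$ and have
their cubes in $3B$. Finally $\theta(3A)=0$, $\theta(3B)=3$, and the three values
of $\theta$ on elements of order $9$ are real, with sum of squares $18$.

Write $\rho_X$ for the regular character of $X$. The virtual character
$\theta_P-8\rho_P$ has norm $(24^2+8\cdot9+72\cdot18)/243=8$. Its restriction to
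$Z$ is $-3$ times the sum of the eight nontrivial linear characters. Hence it is
minus the sum of the eight $\bN_J(P)$-conjugates of some $\xi\in\Irr(P)$ of degree
$3$ that is nontrivial on $Z$.

If $x\in P$ has a power in $3B$ and $x^g\in P$, then $g\in\bN_J(P)$. So
$\Ind_P^J(\xi)(x)=-\theta(x)$. If $x\in P\cap3A$, then its $P$-class lies in $xZ$
and has at least $9$ elements. So this class is $xZ$, and $\xi(x)=0$. Write
$\xi=\Ind_Q^P(\lambda)$ with $\lambda$ linear. Comparing degrees, we get
\[ \theta\doteq-\Ind_P^J(\xi)+\tfrac4{323}\rho_J
   =\Ind_Q^J\bigl(\lambda\cdot(\tfrac4{323}\rho_Q-1)\bigr). \]
As $\theta_P$ has level $2$, the order of $\lambda$ is divisible by $9$. Thus
Theorem~\ref{thm:quasisimple} holds with $H=K$, $M$ the preimage of $Q$, and
$\psi=\lambda$.

We may now assume that $K=\bH^{F_1}$, where $\bH$ is simple and simply connected
in characteristic $r\ne p$.

\subsection{Groups not of type $A$}
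Suppose that $\bH$ is not of type $A$, and let $\theta$ be a constituent of a
Deligne--Lusztig character attached to $\vartheta$.

\begin{lemma}\label{lem:small}
If $p^2\nmid\ord(\vartheta)$, then $\theta$ is almost $p$-rational.
\end{lemma}

\begin{proof}
Suppose first that $p$ is good for every proper Levi subgroup of $\bH$. Let
$g=xv\in K$ have $p$-part $x$ and $p'$-part $v$. We must show that
$\theta(x^{1+p}v)=\theta(xv)$. If $\bL:=\bC_\bH(x)$ is not a Levi subgroup, then
$x$ is isolated in $\bH$. Its order modulo $\bZ(\bH)$ is then a coefficient of
the highest root, so it is $p$. It follows that $x^p=1$: either
$p\nmid|\bZ(\bH)|$, or $p=3$, $\bH$ has type $E_6$, and $x$ is central in a
quotient of $\SL_3^3$. So there is nothing to prove in this case.

If $\bL$ is a Levi subgroup, the character formula shows that $\theta$ agrees
with its Lusztig restriction ${}^*R_\bL^\bH(\theta)$ at $xv$ and at $x^{1+p}v$.
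Lusztig restriction respects geometric series; for both facts see
\cite[\S3.3]{GM20}. So every constituent of ${}^*R_\bL^\bH(\theta)$ lies over a
character of $\bZ(\bL)^{F_1}$ of order dividing $\ord(\vartheta)$. Such a
character is trivial on $x^p$, as required.

The remaining case is $p=3$ with $\bH$ of type $E_7$ or $E_8$. Take a regular
embedding $\bH\to\wt\bH$. As the fundamental group has order at most $2$, the
semisimple label of $\theta$ lifts to an element $\wt s$ of the dual of $\wt\bH$
with $9\nmid\ord(\wt s)$. Then $\theta$ lies under a character $\wt\theta$ with
Jordan decomposition $(\wt s,\upsilon)$ for some unipotent character $\upsilon$.
By \cite{SV20}, a Galois automorphism $\sigma$ raising roots of unity to the
$k$-th power sends this to the character with Jordan decomposition
$(\wt s^{\,k},\upsilon^\sigma)$. By \cite{Geck}, the values of $\upsilon$ lie in a
field generated by square roots of integers and roots of unity of order at most
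$6$. Hence $\sigma_1$ fixes $\wt\theta$. It acts with odd order on the at most two
constituents of $\wt\theta_K$, so it fixes $\theta$.
\end{proof}

The next argument is modeled on Bonnaf\'e's classification of quasi-isolated
elements \cite{Bonnafe}.

\begin{lemma}\label{lem:alcove}
Let $\Sigma$ be an irreducible root system, not of type $A$, with weight lattice
$X$. Let $s\in X\otimes\QQ/\ZZ$ have order greater than $6$. Then the stabilizer
of $s$ in $\Aut(\Sigma)$ fixes a nonzero vector of $X\otimes\RR$.
\end{lemma}

\begin{proof}
After conjugating, we may lift $s$ to a point $v$ of the closed fundamental
alcove of the affine Weyl group $\ZZ\Sigma\rtimes W(\Sigma)$. The vertices of the
alcove are the $\varpi_j/n_j$. Here $\varpi_0=0$ and $n_0=1$, the other
$\varpi_j$ are the fundamental weights, and the other $n_j$ are the coefficients
of the highest root of the dual system.

Suppose that the conclusion fails. Then $v$ is the only fixed point of its
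stabilizer in $X\rtimes\Aut(\Sigma)$. This stabilizer permutes the vertices of
the smallest face containing $v$, so $v$ is the barycenter of an orbit $I$ of
such vertices. The group $X\rtimes\Aut(\Sigma)$ acts on the types of vertices by
automorphisms of the extended Dynkin diagram. Hence $I$ lies in one orbit of
diagram automorphisms, $n_j$ is constant on $I$, and $|I|n_jv\in X$. In every
extended diagram not of type $A$, the length of the orbit of a node times its
label is at most $6$. This contradicts the assumption on $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasisimple} for $\bH$ not of type $A$]
Write $F_1=\gamma F_0^f$, where $\gamma$ is a graph automorphism and $F_0$ is the
standard Frobenius map over $\FF_r$, or its exceptional square root when there is
one. Define $(\bG,F)$ by \eqref{eq:scalars}. Let $\cA$ be the finite group of
algebraic automorphisms of $\bG$ commuting with $F$. By
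\cite[Theorem~2.5.1]{GLS98}, $\cA$ induces all of $\Aut(K)$. Note that $F$
normalizes the group of all algebraic automorphisms of $\bG$.

Let $\theta$ occur in $R_\bT^\bG(\vartheta)$, and let $s$ correspond to
$\vartheta$. Let $\Gamma$ be the group of all algebraic automorphisms of $\bG$
that stabilize $(\bT,s)$, and put $\bS:=(\bT^\Gamma)^\circ$. Since $F$ normalizes
$\Gamma$, the torus $\bS$ is $F$-stable. By Lemma~\ref{lem:small}, the component
of $s$ in some simple factor of $\bG$ has order at least $9$.
Lemma~\ref{lem:alcove} gives a nonzero vector belonging to that factor which is
fixed by the stabilizer of the factor in $\Gamma$. The sum of its $\Gamma$-orbit
is nonzero, so $\bS\ne1$.

Thus $\bL:=\bC_\bG(\bS)$ is a proper $F$-stable Levi subgroup, and it contains
the stabilizer of $s$ in $\bN_\bG(\bT)$. Choose a cocharacter $y$ of $\bS$ with
centralizer $\bL$. Let $\psi_0\in\Irr(\bL^F)$ correspond to $\theta$ under
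Theorem~\ref{thm:lusztig}.

Let $\al\in\cA$ fix $\theta$. Then $\al(\bT,\vartheta)$ is geometrically
conjugate to $(\bT,\vartheta)$, so $\operatorname{ad}(x)\al\in\Gamma$ for some
$x\in\bG$. Conjugating by $F$ gives $\operatorname{ad}(F(x))\al\in\Gamma$. Hence
$F(x)x^{-1}\in\bL$, and by Lang's theorem $lx\in\bG^F$ for some $l\in\bL$. The
automorphism $\operatorname{ad}(lx)\al\in\cA$ centralizes $\bS$ and fixes
$\theta$. It also stabilizes the geometric series of $(\bT,\vartheta)$ in
$\bL^F$. By the injectivity in Theorem~\ref{thm:lusztig}, it fixes $\psi_0$.

So the subgroup $\cA_1$ of $\cA$ centralizing $\bS$ and fixing $\psi_0$ induces
$\Aut(K)_\theta$ modulo inner automorphisms. Let $D$ be a Schur cover of a Sylow
$p$-subgroup of $\cA_1$. We are in the setting of Notation~\ref{not:lusztig}, and
$\theta$ extends to some $\wh\theta\in\Irr(H)$ by the choice of $D$. By
Lemma~\ref{lem:extensions}, $\wh\theta=\pm R(\psi)$ for an extension $\psi$ of
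$\psi_0$. Now (a) and (b) are clear, and (c) is Proposition~\ref{prop:R}.
Part~(d) follows from Gallagher's theorem, since $R$ commutes with $\sigma$ and
with multiplication by linear characters of $D$.
\end{proof}

\subsection{Groups of type $A$}
Here the stabilizer of $\theta$ need not preserve any suitable parabolic
subgroup. We therefore take $M$ inside the normalizer of a Levi subgroup and
prove (c) one coset at a time. To make the formulas on different cosets
compatible, we normalize extensions with generalized Gelfand--Graev characters,
following Cabanes and Sp\"ath \cite{CS17}.

Let $K=\SL_n(\eps r^f)$ and $\wt K=\GL_n(\eps r^f)$, where $\eps=-1$ indicates
the unitary groups. Let $t$ be the $p$-part of $f$, and put $q_0:=\eps r^{f/t}$
and $q:=q_0^t$. Let $\phi$ be the endomorphism of $\GL_n(\overline\FF_r)$ that
raises entries to the power $|q_0|$, followed by inverse transposition if
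$\eps=-1$. Then $\wt K$ is the fixed group of $\phi^t$, and
$\Phi:=\langle\phi\rangle/\langle\phi^t\rangle$ acts on $\wt K$. The group
$\wt K\rtimes\Phi$ induces a normal subgroup of $p'$-index in $\Aut(K)$. Let
$K^+/K$ be the Hall $p'$-subgroup of the cyclic group $\wt K/K$.

We also write $\wt K=\bG^F$ with $\bG=\GL_n(\overline\FF_r)^t$, using
\eqref{eq:scalars} with $F_0=\phi$ and $\gamma=1$. Then $\wt K\rtimes\Phi$ acts
algebraically on $\bG$, with $\Phi$ permuting the factors regularly.

\begin{lemma}\label{lem:det}
If $x\in\wt K\phi^j$ is a $p$-element, then $\bC_{\wt K}(x)$ maps onto the group
of $\phi^j$-fixed points of $\wt K/K$.
\end{lemma}

\begin{proof}
The element $x$ permutes the coordinates of the tori $\bZ(\bG)$ and
$\bG/[\bG,\bG]$. So the fixed points of $x$ on the first torus map onto those on
the second, and hence so does $\bC_\bG(x)$. The kernel $\bC_{[\bG,\bG]}(x)$ is
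connected by \cite[Theorem~8.2]{Steinberg}. Now apply Lang's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasisimple} in type $A$]
\emph{Step 1: a multiplicity one.}
Let $\wt\theta\in\Irr(\wt K)$ lie over $\theta$. By Kawanaka's theorem
(\cite{Kawanaka}; see \cite[\S4]{CS17}), $\wt\theta$ has multiplicity one in some
generalized Gelfand--Graev character. That character is induced from an
irreducible character $\eta$ of an $r$-subgroup $U\le K$, namely the unipotent
radical of the parabolic subgroup attached to a nilpotent element. Choosing the
nilpotent element and the additive character of the field to be
$\phi$-invariant, we get that $\Phi$ stabilizes $U$ and $\eta$.

Replace $\theta$ by the unique $\wt K$-conjugate that lies over $\eta$. Its
stabilizer in $\wt K\Phi$ is then $\wt K_\theta\Phi_\theta$. The number of
characters of $K^+$ over $\theta$ is prime to $p$, so one of them is
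$\Phi_\theta$-invariant. We choose $\wt\theta$ over that one. This does not
change $\wt\theta_K$, so we still have $[\wt\theta_U,\eta]=1$. Put
\[ B:=\{b=(\kappa_b,\phi_b)\in\Irr(\wt K/K^+)\times\Phi\ :\
   \wt\theta\circ\phi_b=\kappa_b\wt\theta\}, \]
with the product given by $\phi_{bb'}=\phi_b\phi_{b'}$ and
$\kappa_{bb'}=(\kappa_b\circ\phi_{b'})\kappa_{b'}$. This is a $p$-group. It maps
onto $\Phi_\theta$ with kernel $A=\Irr(\wt K/K^+\wt K_\theta)$.

\medskip
\emph{Step 2: the action of $B$ on a Levi subgroup.}
We use the standard labeling of $\Irr(\wt K)$; see \cite[\S1]{FS82}. The label of
$\wt\theta$ is a function $\Lambda$ from a finite set
$\Omega\subset\overline\FF_r^\times$ to nonempty partitions, of total size $n$,
which is invariant under $\al\mapsto\al^q$. Linear characters $\kappa$ of
$\wt K/K$ are identified with scalars satisfying $\kappa^{q-1}=1$.
Multiplication by $\kappa$ transports labels along $\al\mapsto\kappa\al$, and
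composition with $\phi$ transports them along $\al\mapsto\al^{q_0}$.

Index the standard basis by the pairs $(\al,i)$ with $\al\in\Omega$ and
$1\le i\le|\Lambda(\al)|$. A permutation $w$ of $\Omega$ preserving $\Lambda$ is
viewed as the permutation matrix $(\al,i)\mapsto(w(\al),i)$. This matrix is
$\phi$-fixed and normalizes $\bL_0:=\prod_\al\GL_{|\Lambda(\al)|}$. Define $w_0$
by $w_0(\al)^q=\al$, and choose $h$ with $h^{-1}\phi^t(h)=w_0$. Since
$\det(h)^{q-1}=\pm1$, we may multiply $h$ on the left by an element of $\wt K$ so
that $\det(h)$ has $p'$-order.

Let $\bL\le\bG$ correspond to $h\bL_0h^{-1}$, and put $L:=\bL^F$. Then
\[ \wt\theta=\pm R_\bL^\bG(\hat s\upsilon), \]
where $\hat s$ is the linear character given by the scalar $\al$ on the block
$\al$, and $\upsilon$ is the unipotent character given by $\Lambda$.
Theorem~\ref{thm:lusztig} applies here. The character $\upsilon$ is
rational-valued and restricts irreducibly to $L\cap K$. As $\theta$ is not
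rational, $\bL\ne\bG$.

Let $b\in B$ with $\phi_b=\phi^j$. By the definition of $B$, the rule
$w(\al)^{q_0^j}=\kappa_b\al$ defines a permutation $w$ of $\Omega$. It preserves
$\Lambda$ and commutes with $w_0$. Thus $w\phi^j$ commutes with
$w_0\phi^t=h^{-1}\phi^th$, and so
\[ h\,w\phi^j\,h^{-1}=n_b\phi^j,\qquad
   \text{where } n_b:=hw\phi^j(h)^{-1}\in\wt K. \]
The choice of $\det(h)$ gives $n_b\in K^+$. Replacing $j$ by $j+t$ replaces $w$
by $ww_0$ and leaves $n_b$ unchanged. Hence $b\mapsto n_b\phi_b$ is a
homomorphism $B\to K^+\Phi$. By construction $n_b\phi_b$ normalizes $\bL$, fixes
$\upsilon$, and satisfies
\begin{equation}\label{eq:shat}
\hat s\bigl(n_b\phi_b(l)n_b^{-1}\bigr)=\kappa_b(l)\hat s(l)\qquad(l\in L).
\end{equation}
If $1\ne b\in A$, then $n_b$ permutes the blocks nontrivially, so $n_b\notin L$.

\medskip
\emph{Step 3: two extensions.}
Let $Z$ be the group of roots of unity of order dividing $|\wt K|_p$. Form
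\[ X:=(\wt K\times Z)\rtimes B,\qquad
   b(g,z)b^{-1}:=(\phi_b(g),z\kappa_b(g)^{-1}). \]
The character $(g,z)\mapsto z\wt\theta(g)$ is $X$-invariant. Let $\wh\eta$ be the
unique $p$-rational extension of $\eta$ to $U\rtimes B$
\cite[Theorem~6.30]{Isaacs}. By uniqueness, $A\le\ker\wh\eta$. Since
$[\wt\theta_U,\eta]=1$, each $b\in B$ has a unique intertwining operator that
acts on the $\eta$-isotypic subspace as in $\wh\eta$. These operators define an
extension $\Theta\in\Irr(X)$ of $z\wt\theta(g)$. It is the only extension whose
restriction to $UB$ contains $\wh\eta$.

The elements $\wt b:=n_bb$ form a subgroup $\wt B\cong B$ of $X$, because every
$\kappa_b$ is trivial on $K^+$. Put $N:=(L\times Z)\rtimes\wt B$, so that $X=KN$.
By \eqref{eq:shat},
\[ \omega_s\bigl((l,z)\wt b\bigr):=z\hat s(l) \]
defines a linear character of $N$. Let $\wh\upsilon$ be the unique $p$-rational
extension of $\upsilon$ to $N/Z=L\rtimes\wt B$, and put
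$\Psi:=\omega_s\wh\upsilon\in\Irr(N)$.

Let $\pi_\bG$ and $\pi_\bL$ be the permutation characters of $N/Z$ on
$\Lie(\bG)^F$ and $\Lie(\bL)^F$. By Lemma~\ref{lem:units} there is
$\beta\in\cR(N/Z)$ with
\[ \beta^2\doteq\pi_\bL/\pi_\bG\qquad\text{and}\qquad
   \beta(1)=|L|_r/|\wt K|_r. \]

\emph{Step 4: we claim that}
\begin{equation}\label{eq:typeA}
\Theta\doteq\Ind_N^X(\beta\Psi).
\end{equation}
Fix $b\in B$ and consider the $p$-elements of the coset $(\wt K\times Z)b$.
Suppose first that $\kappa_b$ is nontrivial on the $\phi_b$-fixed points of
$\wt K/K$. By Lemma~\ref{lem:det}, each such $p$-element $x$ is conjugate to $xz$
for some $1\ne z\in Z$. Replacing $x$ by $xz$ multiplies both sides of
\eqref{eq:typeA} by $z$, so both vanish at $x$.

Otherwise $\kappa_b=(\kappa\circ\phi_b)\kappa^{-1}$ for some
$\kappa\in\Irr(\wt K/K^+)$. Then
$\kappa_{b^i}=(\kappa\circ\phi_b^i)\kappa^{-1}$, so $\langle b\rangle\cap A=1$.
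Thus $D:=\langle\wt b\rangle$ permutes the factors of $\bG$ semiregularly.
Choosing cocharacters on one factor from each orbit, we find a $D$-fixed
cocharacter with centralizer $\bL$. So Section~\ref{sec:lusztig} applies to
$\wt K\rtimes D=X_b/Z$, where $X_b:=(\wt K\times Z)\langle b\rangle$.

The rule $\omega((g,z)b^i):=z\kappa(g)$ defines a linear character of $X_b$ with
$\omega(\wt b)=1$. Then $\psi':=\Psi\omega^{-1}$ is a character of $L\rtimes D$,
and
\[ \psi'(l\wt b^{\,i})=(\kappa^{-1}\hat s)(l)\,\wh\upsilon(l\wt b^{\,i}). \]
By Lemma~\ref{lem:extensions}, $\Theta':=\pm R(\psi')$ is an extension of
$\kappa^{-1}\wt\theta$ for a suitable sign.

An $F$-stable connected reductive subgroup $\bC\le\bG$ satisfies
$|\bC^F|_r^2=|q_0|^{\dim\bC-\operatorname{rk}\bC}$. For a $p$-element
$m\in L\rtimes D$, the groups $\bC^\circ_\bG(m)$ and $\bC_\bL^\circ(m)$ have equal
rank, and their Lie algebras are the $m$-fixed points on $\Lie(\bG)$ and
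$\Lie(\bL)$. So the function $\delta$ of Proposition~\ref{prop:R} has
$\delta^2\doteq\pi_\bL/\pi_\bG$. By Lemma~\ref{lem:units} and the positivity of
$\Theta'(1)$, we get
\[ \Theta'\doteq\Ind_{LD}^{\wt KD}(\beta\psi'). \]
Since $X=X_bN$, the claim on $X_b$ will follow from Mackey's formula once we
show that $\Theta'=\Theta\omega^{-1}$.

Let $x\in U\langle b\rangle$ and $m\in LD$ with $\cL(x,m)\ne0$. The $r'$-part
$x_s$ has the same order as its image in $D$. By \eqref{eq:support}, so does
$m_s=l\wt b^{\,i}$. Hence the image of $l$ in $(\bL/[\bL,\bL])^F$ has trivial norm
for $\langle\wt b^{\,i}\rangle$. The torus $\bL/[\bL,\bL]$ is a $D$-module induced
from the trivial subgroup, so it is cohomologically trivial. The same then holds
for the kernel $(\bL/[\bL,\bL])^F$ of its surjective Lang map. Therefore the image
of $l$ is a commutator with $\wt b^{\,i}$, and the $D$-invariant character
$\kappa^{-1}\hat s$ is trivial on $l$. It is also trivial on $m_u$, so
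$\psi'(m)=\wh\upsilon(m)$.

It follows that $\Theta'$ is $p$-rational on $U\langle b\rangle$. Its
$\eta$-isotypic part there is thus the $p$-rational extension of $\eta$. The same
is true for $\Theta\omega^{-1}$. By Gallagher's theorem these two extensions of
$\kappa^{-1}\wt\theta$ coincide. This proves \eqref{eq:typeA}.

\medskip
\emph{Step 5: properties {\rm(a)--(c)}.}
Let $K_1/K$ be the Sylow $p$-subgroup of $\wt K_\theta/K$, and put
$J:=(K_1\times Z)\rtimes B$. The $\theta$-isotypic part of $\Theta_J$ is an
extension $\wh\theta$ of $\theta$. The subgroup $A$ centralizes $K_1\times Z$ and
is normal in $J$. It acts by scalars on the $\theta$-component, and these are
trivial since $A\le\ker\wh\eta$. Hence $\wh\theta$ is a character of $H:=J/A$,
and (a) holds.

An element $b\in A$ acts on the translate of the $\theta$-component by
$g\in\wt K$ as the scalar $\kappa_b(g)^{-1}$. So the $A$-fixed subspace is the
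sum of the translates by $K^+/K^+_\theta$. Let $x\in J$ be a $p$-element. By
coprimality and Lemma~\ref{lem:det}, each $x$-fixed coset in $K^+/K^+_\theta$
contains an element centralizing $x$. Therefore
\[ \frac1{|A|}\sum_{b\in A}\Theta(xb)=\pi(x)\wh\theta(x), \]
where $\pi$ is the permutation character of $H$ on $K^+/K^+_\theta$. Its degree is
prime to~$p$.

Put $M:=J\cap N$ and $\psi:=\Psi_M$. Then $J=KM$, and $M\cap A=1$ by the end of
Step~2, so we view $M$ as a subgroup of $H$. Restricting \eqref{eq:typeA} to $J$
and averaging over $A$ gives $\pi\wh\theta\doteq\Ind_M^H(\beta\psi)$. Dividing by
$\pi$ proves (c). The character $\psi$ is already irreducible on $L\cap K$.
Finally, $M/(L\cap K)$ is a $p$-group, while $K$ is perfect and $K\not\le L$.
Hence $K\not\le M$ in $H$, and (b) holds.

\medskip
\emph{Step 6: property {\rm(d)}.}
Suppose that $\sigma$ fixes $\psi_{L\cap K}$. By Gallagher's theorem,
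$\hat s^\sigma\upsilon=\kappa\hat s\upsilon$ for some
$\kappa\in\Irr(\wt K/K)$. Comparing Lusztig series of $L$ gives
$\hat s^\sigma=\kappa\hat s$. So $\kappa$ has $p$-power order and
$\wt\theta^\sigma=\kappa\wt\theta$. The linear character
$\omega_s^\sigma\omega_s^{-1}$ of $N$ is trivial on $N\cap K^+$ and on $\wt B$. It
therefore extends to a linear character $\mu$ of $X$ that is trivial on $K^+B$,
and $\Psi^\sigma=\Psi\mu_N$.

The characters $\Theta^\sigma\mu^{-1}$ and $\Theta$ agree on $\wt K\times Z$, and
both contain $\wh\eta$ on $UB$. So they are equal. Moreover $\sigma$ fixes
$\theta$, the unique constituent of $\wt\theta_K$ over $\eta$. Taking
$\theta$-isotypic parts gives $\wh\theta^\sigma=\wh\theta\mu_J$.
\end{proof}

\section{Theorem~\ref{thm:D} and its consequences}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:D}}
We first control levels in Clifford theory.

\begin{lemma}\label{lem:clifford}
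Let $N\trianglelefteq G$, $P\in\Syl_p(G)$, and $\sigma=\sigma_e$.
\begin{enumerate}[\rm(i)]
\item If $\chi\in\Irr(G)$ is irreducible on $N$ and $\sigma$ fixes $\chi_{NP}$,
then $\sigma$ fixes $\chi$.
\item Let $\theta\in\Irr(N)$ be fixed by $G$ and $\sigma$. There is a finite group
$\wh G$ mapping onto $G$, with a normal subgroup mapped isomorphically to $N$ and
identified with it, such that $\theta$ has a $\sigma$-fixed extension to $\wh G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\chi$ extends a $\sigma$-fixed $\theta\in\Irr(N)$. Then
$\chi^\sigma=\chi\mu$ for a unique linear character $\mu$ of $G/N$. Since
$\sigma$ acts with $p$-power order and fixes the $p'$-part of $\mu$, iterating
shows that $\mu$ has $p$-power order. In (i) we also have $\mu_{NP}=1$, so
$\mu=1$.

For (ii), we first pass to a finite central extension of $G$ to which $\theta$
extends \cite[Chapter~11]{Isaacs}. Thus we may assume that $\chi$ and $\mu$ as
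above exist. Let
\[ \wh G:=\{(g,z)\in G\times\mathbb C^\times: z^{p^e}=\mu(g)\},\qquad
   \lambda(g,z):=z. \]
Then $\lambda$ is trivial on $N\times1$ and $\lambda^\sigma=\lambda\mu$. So
$\chi\lambda^{-1}$ is the required extension.
\end{proof}

We also need tensor induction. For $\Sigma\le\Sym(k)$ and a class function $\Xi$
of $H$, let $\Xi^\wr$ be the class function of $H\wr\Sigma$ whose value at an
element is the product of the values of $\Xi$ at its cycle products. If $\Xi$ is
afforded by $V$, then $\Xi^\wr$ is afforded by $V^{\otimes k}$. The operation is
multiplicative and commutes with Galois automorphisms. It satisfies
$(\Ind_M^H\Xi)^\wr=\Ind_{M\wr\Sigma}^{H\wr\Sigma}(\Xi^\wr)$. It respects
$\doteq$, because the cycle products of a $p$-element are $p$-elements. Finally,
it maps $\cR(H)$ into $\cR(H\wr\Sigma)$, because every element of $\cR(H)$ is a
$p$-adic limit of almost $p$-rational characters.

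By Lemma~\ref{lem:closure}(i), the following is equivalent to
Theorem~\ref{thm:D}.

\begin{theorem}\label{thm:structure}
Every irreducible character $\chi$ of a finite group $G$ is
$\lev(\chi)$-induced.
\end{theorem}

\begin{proof}
Put $a:=\lev(\chi)$. If $a\le1$, inflate to $G\times C_p$ and write
$\chi=\lambda\cdot(\lambda^{-1}\chi)$ with $\lambda$ of order $p$. So let
$a\ge2$ and $\sigma:=\sigma_{a-1}$. Then $\chi^\sigma\ne\chi$.

We use induction on the pair $(|G:\bZ(\chi)|,\chi(1))$, ordered
lexicographically. Thus every irreducible character with a smaller pair that is
moved by $\sigma$ is $a$-induced. The theorem is clear for linear characters. By
Lemma~\ref{lem:closure}(ii) and (iv), we may assume that $\chi$ is nonlinear,
faithful and primitive.

Let $N$ be minimal among the noncentral normal subgroups of $G$, and let $\theta$
be the irreducible constituent of $\chi_N$. Apply Lemma~\ref{lem:clifford}(ii)
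with $e=\max\{1,\lev(\theta)\}$. On the resulting group $\wh G$ we have
\[ \chi=\theta^\sharp\gamma, \]
where $\theta^\sharp$ extends $\theta$, $\lev(\theta^\sharp)\le e$, and
$\gamma\in\Irr(\wh G/N)$. The preimage of $\bZ(G)$ centralizes $N$, so it acts by
scalars in $\theta^\sharp$ and hence in $\gamma$.

\medskip
(A) Suppose that $\gamma(1)>1$. As $N$ is not central,
$|\wh G:\bZ(\gamma)|<|G:\bZ(G)|$. By induction $\gamma$ is
$\lev(\gamma)$-induced as a character of $\wh G/N$. After replacing $\wh G$ by a
fiber product over $\wh G/N$, we have $\gamma\doteq\Ind_H^{\wh G}(\lambda\beta)$.
Here $N\le\ker\lambda\le H$, $\beta\in\cR(H)$, and $p^{\lev(\gamma)}$ divides
$\ord(\lambda)$. Then
\[ \chi\doteq\Ind_H^{\wh G}(\beta\psi),\qquad
   \psi:=\theta^\sharp_H\lambda\in\Irr(H). \]
If $\sigma$ moves $\theta$, then it moves $\psi$. If $\sigma$ fixes $\theta$,
then it fixes $\theta^\sharp$ and so moves $\gamma$. It then moves $\lambda$, and
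by Gallagher's theorem it again moves $\psi$. Since
$|H:\bZ(\psi)|\le|G:\bZ(G)|$ and $\psi(1)<\chi(1)$, the character $\psi$ is
$a$-induced. By Lemma~\ref{lem:closure}, so is $\chi$.

\medskip
(B) From now on $\gamma$ is linear, so $\chi_N=\theta$. If $\lev(\theta)\le1$,
then $\theta^\sharp\in\cR(\wh G)$ and $p^a$ divides $\ord(\gamma)$, and we are
done. So assume that $\lev(\theta)\ge2$. Let $P\in\Syl_p(G)$. By
Lemma~\ref{lem:clifford}(i), $\sigma$ moves $\chi_{NP}$. By
Lemma~\ref{lem:closure}(v), it is enough to show that $\chi_{NP}$ is $a$-induced.

By minimality, $N/(N\cap\bZ(G))$ is a chief factor of $G$. Suppose that it is
abelian. Then $N$ is nilpotent, hence of prime power order, and the prime is $p$
because $\lev(\theta)\ge2$. So $\chi_{NP}=\chi_P$ is irreducible and is induced
from a linear character. That linear character is moved by $\sigma$, so its order
is divisible by $p^a$, as required.

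\medskip
(C) In the remaining case $N$ is perfect. Its universal covering group is $K^k$,
with $K$ as in Theorem~\ref{thm:quasisimple}, and $G$ permutes the factors
transitively. We identify the factors so that $\theta$ inflates to
$\theta_1\times\dots\times\theta_1$. Then $\lev(\theta_1)\ge2$. Let
$H,\wh\theta_1,M,\psi,\beta$ be given by Theorem~\ref{thm:quasisimple}, and let
$\Sigma\in\Syl_p(\Sym(k))$.

The stabilizer of $\theta$ in $\Aut(K^k)$ is $\Aut(K)_{\theta_1}\wr\Sym(k)$. By
(a) and Sylow's theorem, we may adjust the identification so that every
automorphism of $K^k$ induced by $NP$ is also induced by $H\wr\Sigma$. Let
\[ E:=\{(g,w)\in NP\times(H\wr\Sigma):
   g\text{ and }w\text{ act in the same way on }K^k\}. \]
Then $E$ maps onto $NP$ and contains $K^k$ diagonally as a normal subgroup. We
pull characters back to $E$ along the two projections. Both $\chi$ and
$\wh\theta_1^{\,\wr}$ extend $\theta$, so $\chi=\lambda\wh\theta_1^{\,\wr}$ for a
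linear character $\lambda$ of $E/K^k$. Let $E_1$ be the preimage of $M\wr\Sigma$
in $E$, and put $\psi_1:=\lambda\psi^\wr$. By (b), $E=K^kE_1$ and $\psi_1$ is
irreducible on $(M\cap K)^k$. By (c) and Mackey's formula,
\begin{equation}\label{eq:final}
\chi\doteq\Ind_{E_1}^E(\beta^\wr\psi_1).
\end{equation}

Suppose that $\sigma$ fixes $\psi_1$. Then it fixes $\psi_{M\cap K}$, and (d)
provides a linear character $\mu$. By Gallagher's theorem, the linear character
$\lambda^\sigma\lambda^{-1}\mu^\wr$ of $E/K^k$ is trivial on $E_1$, and hence on
$E$. But $\chi^\sigma=\chi\lambda^\sigma\lambda^{-1}\mu^\wr$ on $E$, and $\sigma$
moves $\chi_{NP}$. This contradiction shows that $\sigma$ moves $\psi_1$.

The subgroup $\bC_{E_1}(K^k)$ acts by scalars in $\psi_1$. So
$|E_1:\bZ(\psi_1)|$ is at most the order of the image of $E_1$ in $\Aut(K^k)$.
Now $E_1/(M\cap K)^k$ is a $p$-group, and the proper subgroup $M\cap K$ does not
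cover $K/\bZ(K)$. Hence this image does not contain all inner automorphisms. It is
therefore a proper subgroup of the image of $G$, and
$|E_1:\bZ(\psi_1)|<|G:\bZ(G)|$. By induction $\psi_1$ is $a$-induced. By
\eqref{eq:final} and Lemma~\ref{lem:closure}, so is $\chi_{NP}$.
\end{proof}

\subsection{Theorems~\ref{thm:A} and~\ref{thm:C} and Corollary~\ref{cor:B}}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In both cases $\QQ(\chi_P)\subseteq\QQ(\chi)\subseteq\QQ(\psi)$, which gives the
first two inequalities. Also $\chi(1)\ne0$. By Theorem~\ref{thm:structure},
$\psi$ is $\lev(\psi)$-induced. The same then holds for $\chi$ by
Lemma~\ref{lem:closure}, where in case (2) we use Proposition~\ref{prop:R} with
$D=1$. The last inequality now follows from Theorem~\ref{thm:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $p$ is odd, the fields between $\QQ(\ze_p)$ and a cyclotomic field of
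$p$-power conductor are themselves cyclotomic. So
$\QQ(\ze_p)(\chi_P)=\QQ(\ze_{p^e})$ with $e=\max\{1,\lev(\chi_P)\}$, and the
degree in question is $p^{a-e}$. By Theorem~\ref{thm:C} with $M=G$, we have
$a-e\le\nu_p(\chi(1))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Let $\chi$ be irreducible of level $a\ge1$. Then
\[ [\QQ(\ze_{p^a})(\chi):\QQ(\ze_p)(\chi)]
   =[\QQ(\ze_{p^a}):\QQ(\ze_{p^a})\cap\QQ(\ze_p)(\chi)]. \]
The intersection contains $\QQ(\ze_p)(\chi_P)$, so this number divides $\chi(1)$
by Theorem~\ref{thm:A}. This proves the conjecture. The number is the $p$-part of
$[\QQ(\ze_{p^a})(\chi):\QQ(\chi)]$, so the condition on $\KK$ is necessary; for
$a=0$ it is empty. Its sufficiency is \cite[Theorem~A]{HNT}.
\end{proof}

\begin{remark}
The hypothesis that $p$ is odd is used in an essential way in
Section~\ref{sec:quasisimple}. It gives the uniqueness of $p$-rational extensions
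and the square root $\beta$ in type $A$. It also makes all quadratic
irrationalities almost $p$-rational. For $p=2$, the values $\sqrt{-1}$ and
$\sqrt{\pm2}$ occur in spin characters and in unipotent characters, so further
arguments would be needed to decide \eqref{eq:question}.
\end{remark}

\end{document}
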